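\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{conjecture}{Conjecture}

\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{On the second eigenvalue of free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that among non-flat embedded free boundary minimal surfaces in the unit three-ball, of any topology, the critical catenoid is the unique maximizer of the second Robin eigenvalue parameter of the Jacobi operator, whose maximal value is $-1$. This is a free boundary counterpart of the eigenvalue estimate underlying F. Urbano's theorem. In genus zero the critical catenoid also uniquely maximizes the usual second Jacobi eigenvalue. The proof balances two conformal families by a degree argument and adds the resulting inequalities, which cancels the topological terms. We do not settle the conjecture that Morse index four characterizes the critical catenoid, but we reduce it to an explicit integral inequality.
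\end{abstract}

\maketitle

\section{Introduction}

Let $\B^3$ be the closed unit ball in $\R^3$. In this paper we study the low spectrum of the Jacobi operator of minimal surfaces in $\B^3$ that meet $\partial\B^3$ orthogonally. The simplest of these \emph{free boundary minimal surfaces} are the equatorial disks. They have Morse index one and, by a theorem of J. Nitsche \cite{Nitsche}, there are no other examples of disk type.

The next example is the \emph{critical catenoid} $\K$, parameterized by
\begin{equation}\label{catenoid}
x(t,\theta)=c\,(\cosh t\cos\theta,\ \cosh t\sin\theta,\ t),\qquad |t|\leq T,
\end{equation}
where $T>0$ solves $T\tanh T=1$ and $c=(T\cosh T)^{-1}$. A conjecture of A. Fraser and M. Li about $\K$ was recently proved by D. Parise and J. Zhu, and independently by O. Chodosh and M. Gianocca:

\begin{thm}[{\cite[Theorem 1.1]{PZ}}]\label{annulus}
A properly embedded free boundary minimal annulus in $\B^3$ is congruent to $\K$.
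\end{thm}

One would like to recognize $\K$ from its second variation, with no assumption on the topology. B. Devyver \cite{Devyver}, G. Smith and D. Zhou \cite{SZ} and H. Tran \cite{Tran} showed that $\K$ has Morse index four, which is the least possible for a non-flat orientable surface \cite{Devyver}. The following is expected:

\begin{conjecture}\label{indexconj}
An embedded free boundary minimal surface in $\B^3$ of Morse index four is congruent to $\K$.
\end{conjecture}

Devyver and Tran proved this for annuli. M. Karpukhin and M. Schulz \cite{KS} showed that the prismatically symmetric examples of genus zero with $k\geq 3$ boundary curves have index $2k$.

Here we characterize $\K$ by the \emph{size} of its second eigenvalue in place of the \emph{number} of negative eigenvalues. For a two-sided free boundary minimal surface $\Sigma$ and $\mu\in\R$, set
\begin{equation}
Q_\mu(u)=\int_\Sigma \bigl(|\nabla u|^2-|A|^2u^2\bigr)\,dA-\mu\int_{\partial\Sigma}u^2\,ds,\qquad u\in H^1(\Sigma).
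\end{equation}
The second variation of area is $Q:=Q_1$. The \emph{Robin eigenvalue parameters} of $\Sigma$ are
\begin{equation}
\mu_k(\Sigma)=\inf\{\mu\in\R\;|\;\ind(Q_\mu)\geq k\}\in[-\infty,\infty).
\end{equation}
The Morse index $\ind(\Sigma)$ is the number of $k$ with $\mu_k<1$. The finite $\mu_k$ are the Jacobi--Steklov eigenvalues of \cite{Tran}. For non-flat $\Sigma$ one always has $\mu_1=-\infty$ (Lemma \ref{addone}), so $\mu_2$ is the first of these numbers to carry information. Our main result is the sharp bound for it:

\begin{thm}\label{main}
Let $\Sigma\subset\B^3$ be a properly embedded free boundary minimal surface other than an equatorial disk. Then
\begin{equation}
\mu_2(\Sigma)\leq -1,
\end{equation}
with equality if and only if $\Sigma$ is congruent to $\K$.
\end{thm}

Embeddedness is used only to apply Theorem \ref{annulus} and to ensure orientability. The new content is the following statement about immersions:

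\begin{thm}\label{immersed}
Let $\Sigma$ be an orientable free boundary minimal surface immersed in $\B^3$, of genus $g$ with $b$ boundary curves. If $\chi(\Sigma)<0$, then $\mu_2(\Sigma)<-1$. If $g\geq2$, or if $g=0$ and $b\geq4$, then $\mu_2(\Sigma)\leq-2$.
\end{thm}

The method also applies to the eigenvalues $\lambda_1<\lambda_2\leq\cdots$ of $Q$ with respect to the $L^2(\Sigma)$ norm:

\begin{thm}\label{interior}
Let $\Sigma\subset\B^3$ be a properly embedded free boundary minimal surface of genus zero that is congruent neither to an equatorial disk nor to $\K$. Then
\begin{equation}
\lambda_2(\Sigma)<-4<\lambda_2(\K).
\end{equation}
\end{thm}

These results fall short of Conjecture \ref{indexconj}, which we leave open. What we can prove about it is the following, where $\nu$ is the unit normal:

\begin{thm}\label{indexfour}
A properly embedded free boundary minimal surface $\Sigma\subset\B^3$ is congruent to $\K$ if and only if it has Morse index four and
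\begin{equation}\label{condition}
\int_\Sigma (x\cdot\nu)^2\,dA\leq\int_\Sigma(3|x|^2-1)(a\cdot\nu)^2\,dA\quad\mbox{for every unit vector }a\in\R^3.
\end{equation}
\end{thm}

\subsection{Connections with closed surfaces in $\Sp^3$}
The model for Conjecture \ref{indexconj} is a result that F.C. Marques and A. Neves \cite{MN} used in their proof of the Willmore Conjecture:

\begin{thm}[Urbano \cite{Urbano} (1990)]
A closed orientable minimal surface in $\Sp^3$ with Morse index at most five is a great sphere or a Clifford torus.
\end{thm}

Urbano's proof has two steps. First, the components of the normal are Jacobi eigenfunctions with eigenvalue $-2$, so the index bound gives $\lambda_2\geq-2$. Second, a balancing argument in the style of J. Hersch \cite{Hersch} and P. Li and S.T. Yau \cite{LY} shows that a surface of positive genus has $\lambda_2\leq-2$, with equality only for the Clifford torus. See \cite{ESI, Mendes} for extensions of the second step. Theorems \ref{main} and \ref{interior} supply the second step in the ball. The first step has no direct counterpart, because the components of the normal are in general no longer eigenfunctions. Condition \eqref{condition} takes its place.

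\subsection{Sketch}
Let $L$ be the length of $\partial\Sigma$. If $\mu_2>-\infty$, then the support function $x\cdot\nu$ has a sign, and $Q_0$ is non-negative on functions vanishing on $\partial\Sigma$. We may therefore test $Q_0$ on conformal maps to a hemisphere that send $\partial\Sigma$ to the equator, and discard the last coordinate. A degree argument on the family of conformal dilations preserving the equator lets us balance the remaining coordinates.

We do this twice. The first map is the immersion itself. The areas in its conformal family are bounded by the Willmore energy with boundary term, and this gives $\mu_2L\leq4\pi\chi$. The second map is holomorphic and ignores the immersion. When $\chi<0$ it gives $\mu_2L\leq-4\pi\chi-2L$. Neither inequality suffices alone, since the first is weak when $L$ is large and the second when $L$ is small. Their sum is $\mu_2\leq-1$.

Each kind of test map has been used before. Holomorphic maps to a sphere or hemisphere appear in the study of free boundary stability by A. Ros and E. Vergasta \cite{RV} and I. Nunes \cite{Nunes}. Conformal families preserving the boundary, and their control by the Willmore energy, appear in \cite{FS11, Volkmann, BK}. The new point is that the two estimates combine to give the sharp constant.

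In Section \ref{general} we collect identities and index bounds. In Section \ref{families} we construct and balance the conformal families. Section \ref{catsection} contains the computations on $\K$. In Section \ref{proofs} we prove the theorems above, and Section \ref{problems} lists some open questions.

\subsection{Notation}
Throughout, $\Sigma$ is a smooth, compact, connected, orientable surface and $x:\Sigma\to\B^3$ is a minimal immersion with $x^{-1}(\partial\B^3)=\partial\Sigma$ whose outward unit co-normal is $n=x$. A properly embedded surface separates $\B^3$ and so is automatically orientable. We write $\chi=2-2g-b$.

Our sign convention is $A(X,Y)=-d\nu(X)\cdot Y$, and $J=\Delta+|A|^2$ is the Jacobi operator. For $a\in\R^3$ let $a^\top$ be its tangential part, and put
\begin{equation*}
x_a=a\cdot x,\qquad \nu_a=a\cdot\nu,\qquad \zeta=x\cdot\nu.
\end{equation*}
We use the same symbol for a quadratic form and for its bilinear form. The index of a form is the largest dimension of a subspace of $H^1(\Sigma)$ on which it is negative definite. For a map $\Phi:\Sigma\to\R^m$ we write $Q_\mu(\Phi)=\sum_iQ_\mu(\Phi_i)$.

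\section{Surfaces with free boundary in the ball}\label{general}

The facts in this section are known; see \cite{FS16, Devyver, Tran}. We include proofs because we need them for every value of $\mu$.

\subsection{Basic identities}
We have $\nabla\zeta=-A(x^\top)$ and $\nabla\nu_a=-A(a^\top)$, and $J\zeta=J\nu_a=0$. Since $\Delta|x|^2=4$, and since $\partial\Sigma$ has geodesic curvature one, the divergence and Gauss--Bonnet theorems give
\begin{equation}\label{gb}
L=2\Area(\Sigma),\qquad\int_\Sigma|A|^2\,dA=2L-4\pi\chi.
\end{equation}

On $\partial\Sigma$ we have $\zeta=0$. Differentiating along the boundary shows that $n$ is a principal direction. Setting $\kappa=A(n,n)$, we get
\begin{equation}\label{bdry}
\partial_n\zeta=-\kappa,\qquad\partial_n\nu_a=-\kappa x_a.
\end{equation}
Define
\begin{equation}
\ell(u)=\int_{\partial\Sigma}\kappa u\,ds.
\end{equation}
Integration by parts gives, for every $\mu$,
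\begin{equation}\label{pairing}
Q_\mu(\zeta,u)=-\ell(u)\quad\mbox{for all }u\in H^1(\Sigma).
\end{equation}
A unit speed boundary curve satisfies $x''=-x-\kappa\nu$. Hence
\begin{equation}\label{ellnu}
\ell(\nu_a)=-\int_{\partial\Sigma}x_a\,ds=-\int_\Sigma\Delta x_a\,dA=0.
\end{equation}

If $\zeta\equiv0$, or if $\nu_a\equiv0$ for some $a\neq0$, then $A$ has a kernel almost everywhere. Being trace-free, it vanishes, and $\Sigma$ is an equatorial disk. So for non-flat $\Sigma$ none of these functions vanishes identically. In that case $\kappa\not\equiv0$, since otherwise $\zeta$ would have vanishing Cauchy data, contrary to unique continuation.

We also use the normal component of a conformal vector field tangent to $\partial\B^3$ (cf. \cite{WX}):
\begin{equation}
W_a=\tfrac12(1+|x|^2)\nu_a-x_a\zeta.
\end{equation}

\begin{lemma}\label{Wlemma}
For $a\in\R^3$ and $u\in H^1(\Sigma)$ we have $\ell(W_a)=0$ and
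\begin{align}
Q(W_a,u)&=-2\int_\Sigma\nu_au\,dA,\label{Wpair}\\
Q(\nu_a)&=-2\int_\Sigma\nu_a^2\,dA,\label{Qnu}\\
Q(W_a)&=-\int_\Sigma\bigl(3|x|^2\nu_a^2-|a|^2\zeta^2\bigr)\,dA.\label{QW}
\end{align}
\end{lemma}
\begin{proof}
On $\partial\Sigma$ we have $W_a=\nu_a$, so $\ell(W_a)=0$ by \eqref{ellnu}. By \eqref{bdry}, $\partial_nW_a=\nu_a=W_a$. In the interior,
\begin{equation*}
J\bigl(\tfrac12(1+|x|^2)\nu_a\bigr)=2\nu_a-2A(x^\top,a^\top),\qquad J(x_a\zeta)=-2A(x^\top,a^\top).
\end{equation*}
Thus $JW_a=2\nu_a$, which gives \eqref{Wpair}. Since $W_a-\nu_a\in H^1_0(\Sigma)$ and $J\nu_a=0$, we have $Q(\nu_a)=Q(W_a,\nu_a)$, which gives \eqref{Qnu}.

For \eqref{QW}, assume $|a|=1$ and let
\begin{equation*}
X=x_a^2\,x+(1-2|x|^2)x_a\,a+\tfrac12(|x|^2-1)\,x.
\end{equation*}
Then $X\cdot x=0$ on $\partial\B^3$, and
\begin{equation*}
\mathrm{div}_\Sigma X=2x_a\nu_a\zeta+(2|x|^2-1)\nu_a^2-\zeta^2.
\end{equation*}
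This integrates to zero by minimality and the free boundary condition. Substituting into $-Q(W_a)=\int_\Sigma\bigl((1+|x|^2)\nu_a^2-2x_a\nu_a\zeta\bigr)dA$ completes the proof.
\end{proof}

\subsection{Index bounds}

\begin{lemma}\label{addone}
Let $\Sigma$ be non-flat and $k\geq0$. If $Q_\mu$ is negative definite on a $k$-dimensional subspace $E\subset\ker\ell$, then $\ind(Q_\mu)\geq k+1$.
\end{lemma}
\begin{proof}
Choose $w$ with $\ell(w)=1$. After subtracting an element of $E$, we may assume $w$ is $Q_\mu$-orthogonal to $E$. By \eqref{pairing}, $w+t\zeta$ is also $Q_\mu$-orthogonal to $E$, and $Q_\mu(w+t\zeta)=Q_\mu(w)-2t$. This is negative for large $t$.
\end{proof}

\begin{defn}
We call $\Sigma$ \emph{star-shaped} if $\zeta$ has no zeros in the interior of $\Sigma$. We then choose $\nu$ so that $\zeta\geq0$.
\end{defn}

For non-flat $\Sigma$, the function $\zeta$ is a Dirichlet eigenfunction of $J$ with eigenvalue zero. It is the first one exactly when it has no interior zeros. Therefore
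\begin{equation}\label{stable}
\Sigma\mbox{ is star-shaped}\iff Q_0\geq0\mbox{ on }H^1_0(\Sigma).
\end{equation}
In this case $\zeta$ is superharmonic, and the Hopf lemma gives $\kappa>0$.

\begin{lemma}\label{star}
A non-flat $\Sigma$ is star-shaped in each of the following cases:
\begin{enumerate}
\item $\ind(Q_\mu)\leq1$ for some $\mu$. In this case $Q_\mu\geq0$ on $\ker\ell$.
\item $\ind(\Sigma)\leq4$.
\item $\Sigma$ is properly embedded and has genus zero.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), Lemma \ref{addone} gives $Q_\mu\geq0$ on $\ker\ell$. This space contains $H^1_0(\Sigma)$, so \eqref{stable} applies.

In case (2), suppose $u\in H^1_0(\Sigma)$ has $Q(u)<0$. Since $Q(\nu_a,u)=0$, equations \eqref{ellnu} and \eqref{Qnu} show that $u$ and the $\nu_a$ span a four-dimensional negative subspace of $\ker\ell$. Lemma \ref{addone} then gives $\ind(\Sigma)\geq5$, a contradiction.

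Case (3) is due to R. Kusner and P. McGrath \cite{KM}, and we recall the argument. By V. Lima and A. Menezes \cite{LM}, every plane through the origin cuts a non-flat embedded $\Sigma$ into exactly two connected pieces. Suppose $\zeta(p)=0$ at an interior point, and let $a=\nu(p)$. The harmonic function $x_a$ vanishes to order at least two at $p$, so at least four sectors of alternating sign meet there. Joining two positive sectors inside $\{x_a>0\}$ gives a simple closed curve through $p$. In genus zero this curve separates two negative sectors, a contradiction.
\end{proof}

\section{Conformal families}\label{families}

Throughout this section $\Sigma$ is star-shaped.

\subsection{Construction of the families}
Let $m\in\{2,3\}$. For $v$ in the interior of $\B^m$, let $f_v$ be the conformal automorphism of $\B^m$ given by
\begin{equation}
f_v(p)=\frac{(1-|v|^2)(p-v)-|p-v|^2v}{|p-v|^2+(1-|v|^2)(1-|p|^2)}.
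\end{equation}
If $v\to v_0\in\partial\B^m$ and $p\in\B^m\setminus\{v_0\}$, then $f_v(p)\to-v_0$. Let
\begin{equation}
P(p)=\frac{(2p,\ 1-|p|^2)}{1+|p|^2}.
\end{equation}
This is a conformal diffeomorphism from $\B^m$ to the closed upper hemisphere of $\Sp^m$, and $P(p)=(p,0)$ on $\partial\B^m$.

Let $h:\Sigma\to\B^m$ be a smooth map with finite fibers and $h(\partial\Sigma)\subset\partial\B^m$. Define
\begin{equation}
\hat h_v=P\circ f_v\circ h:\Sigma\to\Sp^m,
\end{equation}
and let $h_v:\Sigma\to\B^m$ consist of the first $m$ components of $\hat h_v$. Then $|h_v|=1$ on $\partial\Sigma$. The last component of $\hat h_v$ lies in $H^1_0(\Sigma)$, so $Q_0$ is non-negative on it by \eqref{stable}. Since $|\hat h_v|=1$, it follows that
\begin{equation}\label{basic}
Q_0(h_v)\leq\int_\Sigma|\nabla\hat h_v|^2\,dA-\int_\Sigma|A|^2\,dA.
\end{equation}

\subsection{Non-triviality of the families}
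The next lemma is Hersch's degree argument \cite{Hersch}.

\begin{lemma}\label{balance}
Let $\omega$ be a probability measure on $\Sigma$ without atoms. Then there is a $v$ in the interior of $\B^m$ with $\int_\Sigma h_v\,d\omega=0$.
\end{lemma}
\begin{proof}
Let $G(v)=\int_\Sigma h_v\,d\omega$. The fibers of $h$ have measure zero. By dominated convergence, $G$ extends continuously to $\B^m$ with $G(v)=-v$ on $\partial\B^m$. This boundary map has non-zero degree, so $G$ has a zero.
\end{proof}

\subsection{Energy bounds}
We first take $h$ to be the immersion itself. To avoid a clash with $x_a$, we write $\Phi$ for a member of the resulting family.

\begin{prop}\label{first}
Let $h=x$ and $\Phi=h_v$, for any $v$. Then
\begin{equation}
Q_0(\Phi)\leq4\pi\chi.
\end{equation}
Moreover, $|\Phi|<1$ in the interior of $\Sigma$, $\partial_n\Phi=0$ on $\partial\Sigma$, and $\Phi|_{\partial\Sigma}$ is an immersion.
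\end{prop}
\begin{proof}
The map $\hat h_v$ is a conformal immersion into the upper hemisphere of $\Sp^3$ that meets the equator orthogonally. Its outward co-normal is therefore the constant vector $-e_4$. This gives $\partial_n\Phi=0$, and shows that $\partial\Sigma$ is a geodesic for the metric induced by $\hat h_v$.

Let $d\hat A$ be the area element of this metric and $\hat H$ the average of the principal curvatures of $\hat h_v$. The squared norm of the trace-free second fundamental form times the area element is conformally invariant, so it equals $|A|^2dA$. The Gauss equation and the Gauss--Bonnet theorem now give
\begin{equation*}
\int_\Sigma(1+\hat H^2)\,d\hat A-\frac12\int_\Sigma|A|^2\,dA=2\pi\chi.
\end{equation*}
By conformality,
\begin{equation*}
\int_\Sigma|\nabla\hat h_v|^2\,dA=2\int_\Sigma d\hat A\leq\int_\Sigma|A|^2\,dA+4\pi\chi,
\end{equation*}
and the bound follows from \eqref{basic}. The remaining claims hold because $x$ maps the interior of $\Sigma$ into the open ball, and $\Phi=f_v\circ x$ on $\partial\Sigma$.
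\end{proof}

The second family depends only on the conformal structure of $\Sigma$. Put
\begin{equation}
\beta=\begin{cases}4-b&\mbox{if }g=0,\\ 2-g&\mbox{if }g\geq1.\end{cases}
\end{equation}
Then
\begin{equation}\label{beta}
\beta\leq-\chi\quad\mbox{whenever }\chi<0.
\end{equation}
Indeed, this says $b\geq3$ when $g=0$, and $3g+b\geq4$ when $g\geq1$.

\begin{prop}\label{second}
There is a map $h$ as above such that $\Psi=h_v$ satisfies, for every $v$,
\begin{equation}
Q_0(\Psi)\leq4\pi\beta-2L.
\end{equation}
\end{prop}
\begin{proof}
If $g=0$, let $h:\Sigma\to\partial\B^3$ be a conformal embedding. Each $\hat h_v$ is then a conformal embedding into a unit two-sphere, and has energy at most $8\pi$. By \eqref{basic} and \eqref{gb},
\begin{equation*}
Q_0(\Psi)\leq8\pi-2L+4\pi(2-b)=4\pi(4-b)-2L.
\end{equation*}

If $g\geq1$, we use a theorem of A. Gabard \cite{Gabard}: there is a proper holomorphic map $h:\Sigma\to\B^2$ of degree $d\leq g+b$. It is smooth up to the boundary by Schwarz reflection. Each $\hat h_v$ is a branched conformal cover of degree $d$ of a hemisphere of $\Sp^2$, and has energy $4\pi d$. Hence
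\begin{equation*}
Q_0(\Psi)\leq4\pi(g+b)-2L+4\pi(2-2g-b)=4\pi(2-g)-2L.\qedhere
\end{equation*}
\end{proof}

Balancing the two families separately and adding the bounds gives the key estimate:

\begin{prop}\label{key}
Let $\Sigma$ be star-shaped with $\chi<0$, and let $\omega$ be a probability measure on $\Sigma$ without atoms. Then $\Phi$ and $\Psi$ can be chosen as in Propositions \ref{first} and \ref{second} so that all their components have $\omega$-mean zero. For every $\mu$ they satisfy
\begin{equation}\label{keyineq}
Q_\mu(\Phi)+Q_\mu(\Psi)\leq-2(1+\mu)L.
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma \ref{balance} to each family. By \eqref{beta}, $Q_0(\Phi)+Q_0(\Psi)\leq-2L$. Since $|\Phi|=|\Psi|=1$ on $\partial\Sigma$, the boundary terms contribute $-2\mu L$.
\end{proof}

\section{The critical catenoid}\label{catsection}

In the parameterization \eqref{catenoid} we have
\begin{gather*}
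dA=c^2\cosh^2t\,dt\,d\theta,\qquad|A|^2dA=2\sech^2t\,dt\,d\theta,\qquad ds=T^{-1}d\theta,\\
\nu=\sech t\,(\cos\theta,\sin\theta,-\sinh t),\qquad\zeta=c\,(1-t\tanh t).
\end{gather*}
In particular $\K$ is star-shaped. The next statement is contained in the computations of \cite{Tran}.

\begin{lemma}\label{catmu}
We have $\mu_2(\K)=-1$.
\end{lemma}
\begin{proof}
The form $Q_{-1}$ splits into Fourier modes in $\theta$. On the mode $j\geq0$ it is a positive multiple of
\begin{equation*}
q_j(f)=\int_{-T}^T\bigl(f'^2+(j^2-2\sech^2t)f^2\bigr)dt+\frac1T\bigl(f(T)^2+f(-T)^2\bigr).
\end{equation*}
Write $f=\phi\sech t$. Integrating by parts and using $\tanh T=1/T$, we get
\begin{equation*}
q_j(f)=\int_{-T}^T\bigl(\phi'^2\sech^2t+(j^2-1)f^2\bigr)dt.
\end{equation*}
So $q_j\geq0$ for $j\geq1$, and $q_1(\sech t)=0$.

For $j=0$, split $f$ into odd and even parts. If $f=\phi\tanh t$ is odd, then
\begin{equation*}
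q_0(f)=\int_{-T}^T\phi'^2\tanh^2t\,dt+2\Bigl(\frac{1}{\sinh T\cosh T}+\frac1T\Bigr)f(T)^2\geq0.
\end{equation*}
If $f$ is even and $f(T)=0$, then $q_0(f)\geq0$ by \eqref{stable}. Thus $\ind(Q_{-1})\leq1$.

For $\mu>-1$, the form $Q_\mu$ is negative definite on the span of $\sech t\cos\theta$ and $\sech t\sin\theta$. The lemma follows.
\end{proof}

\begin{lemma}\label{catcond}
The inequality \eqref{condition} holds strictly on $\K$.
\end{lemma}
\begin{proof}
Let $D(a)=\int_\K\bigl((3|x|^2-1)\nu_a^2-|a|^2\zeta^2\bigr)dA$. By rotational symmetry this quadratic form is diagonal in the standard basis, with $D(e_1)=D(e_2)$.

Put $k=\sinh^2T=(T^2-1)^{-1}$. Since $1<T<\sqrt2$, we have $k>1$. Also $\sinh T\cosh T=Tk$ and $c^{-2}=T^2+1+k$. Direct integration gives the following values, all in units of $\pi c^4T$:
\begin{align*}
\int_\K\nu_{e_1}^2\,dA&=2(T^2+1+k),&\int_\K|x|^2\nu_{e_1}^2\,dA&=1+k+\tfrac23T^2,\\
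\int_\K\zeta^2\,dA&=1+k-\tfrac23T^2,&\Area(\K)&=2(T^2+1+k)(1+k).
\end{align*}
Hence $D(e_1)=\frac23T^2>0$ in these units.

The first variation along $(1-|x|^2)x$ gives $2\int_\K|x|^2dA=\Area(\K)+\int_\K\zeta^2dA$. So the trace of $D$ is $\frac12\bigl(\Area(\K)-3\int_\K\zeta^2dA\bigr)$, and
\begin{equation*}
D(e_3)>(1+k)\bigl(T^2+k-\tfrac12\bigr)-\tfrac43T^2>0.\qedhere
\end{equation*}
\end{proof}

\section{Eigenvalue bounds}\label{proofs}

\subsection{The Robin eigenvalue parameter}

\begin{proof}[Proof of Theorem \ref{immersed}]
Since $\chi<0$, the surface is not flat. Suppose toward a contradiction that $\ind(Q_{-1})\leq1$. By Lemma \ref{star}, $\Sigma$ is star-shaped and $Q_{-1}\geq0$ on $\ker\ell$. As $\kappa>0$, we may apply Proposition \ref{key} with $\omega$ a multiple of $\kappa\,ds$.

All components of $\Phi$ and $\Psi$ then lie in $\ker\ell$, and
\begin{equation*}
0\leq Q_{-1}(\Phi)+Q_{-1}(\Psi)\leq0.
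\end{equation*}
In particular $Q_{-1}(\Phi_i)=0$ for $i=1,2,3$. By the Cauchy--Schwarz inequality, $Q_{-1}(\Phi_i,\cdot)$ vanishes on $\ker\ell$, so it equals $p_i\ell$ for some $p\in\R^3$. Integrating by parts, we find
\begin{equation*}
\partial_n\Phi+\Phi=\kappa p\quad\mbox{on }\partial\Sigma.
\end{equation*}
On $\partial\Sigma$ we have $\partial_n\Phi=0$, $|\Phi|=1$ and $\kappa>0$. Therefore $\Phi=p/|p|$ there, which is impossible because $\Phi|_{\partial\Sigma}$ is an immersion.

Thus $Q_{-1}$ is negative definite on some two-dimensional space. The same is true of $Q_\mu$ for $\mu$ slightly less than $-1$, and so $\mu_2<-1$.

For the second claim, the hypothesis says $\beta\leq0$. Suppose $\ind(Q_\mu)\leq1$. Balancing $\Psi$ with respect to $\kappa\,ds$ as above, Proposition \ref{second} gives $0\leq Q_\mu(\Psi)\leq-(2+\mu)L$. Hence $\mu\leq-2$, which shows $\mu_2\leq-2$.
\end{proof}

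\begin{proof}[Proof of Theorem \ref{main}]
By \cite{Nitsche}, $\Sigma$ is not a topological disk. If $\chi=0$, then $\Sigma$ is congruent to $\K$ by Theorem \ref{annulus}, and $\mu_2=-1$ by Lemma \ref{catmu}. If $\chi<0$, then $\mu_2<-1$ by Theorem \ref{immersed}.
\end{proof}

\subsection{The second Jacobi eigenvalue}
We prove an upper bound and a lower bound for $\lambda_2$.

\begin{prop}\label{upper}
If $\Sigma$ is star-shaped and $\chi<0$, then $\lambda_2(\Sigma)<-4$.
\end{prop}
\begin{proof}
Let $\rho>0$ be the first eigenfunction of $Q$. Apply Proposition \ref{key} with $\omega$ a multiple of $\rho\,dA$ and with $\mu=1$. The components of $\Phi$ and $\Psi$ are orthogonal to $\rho$, so by \eqref{gb},
\begin{equation*}
\lambda_2\int_\Sigma\bigl(|\Phi|^2+|\Psi|^2\bigr)dA\leq Q(\Phi)+Q(\Psi)\leq-4L=-8\Area(\Sigma).
\end{equation*}
The integral on the left is less than $2\Area(\Sigma)$, because $|\Psi|\leq1$ and $|\Phi|<1$ in the interior.
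\end{proof}

\begin{prop}\label{lower}
Suppose $\ind(\Sigma)=4$ and that, for some $\gamma>0$,
\begin{equation}\label{gamma}
-Q(W_a)\geq\gamma\int_\Sigma\nu_a^2\,dA\quad\mbox{for all }a\in\R^3.
\end{equation}
Then $\lambda_2(\Sigma)\geq-4/\gamma$.
\end{prop}
\begin{proof}
The surface is not flat, so the $W_a$ form a three-dimensional negative subspace of $\ker\ell$. By Lemma \ref{addone}, $Q$ is non-negative on its $Q$-orthogonal complement in $\ker\ell$.

Given $u\in\ker\ell$, write $u=u_0+W_a$ with $u_0$ in this complement, and set $\Gamma=-Q(W_a)$. Then $Q(u)\geq-\Gamma$. By \eqref{Wpair} and \eqref{gamma},
\begin{equation*}
\Gamma=-Q(W_a,u)=2\int_\Sigma\nu_au\,dA\leq2(\Gamma/\gamma)^{1/2}\|u\|_{L^2}.
\end{equation*}
Hence $Q(u)\geq-\frac4\gamma\|u\|_{L^2}^2$ on $\ker\ell$. The span of the first two eigenfunctions meets $\ker\ell$ non-trivially, and the claim follows.
\end{proof}

By \eqref{QW}, condition \eqref{condition} is exactly \eqref{gamma} with $\gamma=1$.

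\begin{proof}[Proof of Theorem \ref{interior}]
By \cite{Nitsche} and Theorem \ref{annulus} we have $\chi<0$, and $\Sigma$ is star-shaped by Lemma \ref{star}. So $\lambda_2(\Sigma)<-4$ by Proposition \ref{upper}.

The critical catenoid has index four \cite{Devyver, SZ, Tran}, and by Lemma \ref{catcond} it satisfies \eqref{gamma} for some $\gamma>1$. Proposition \ref{lower} gives $\lambda_2(\K)>-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indexfour}]
The critical catenoid has index four and satisfies \eqref{condition} by Lemma \ref{catcond}.

Conversely, suppose $\Sigma$ has both properties. Then it is non-flat, and it is star-shaped by Lemma \ref{star}. Proposition \ref{lower} gives $\lambda_2\geq-4$, so $\chi\geq0$ by Proposition \ref{upper}. By \cite{Nitsche}, $\Sigma$ is an annulus, and Theorem \ref{annulus} applies.
\end{proof}

\section{Problems}\label{problems}

By Theorem \ref{main}, Conjecture \ref{indexconj} is equivalent to the assertion that an embedded surface of index four has $\mu_2\geq-1$. It would therefore follow from a positive answer to the next question. On $\K$ the three parameters in question are $\mu_2=\mu_3=-1$ and $\mu_4=1/\sinh^2T$.

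\begin{question}
Does every non-flat embedded free boundary minimal surface have at least three of the $\mu_k$ in the interval $[-1,1)$?
\end{question}

Theorem \ref{immersed} says nothing when $\chi=0$.

\begin{question}
Does every \emph{immersed} free boundary minimal annulus satisfy $\mu_2\leq-1$, with equality only for $\K$?
\end{question}

In Theorem \ref{interior}, the genus zero hypothesis serves to make $\Sigma$ star-shaped.

\begin{question}
Does $\K$ maximize $\lambda_2$ among non-flat embedded free boundary minimal surfaces of every genus?
\end{question}

\end{document}
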